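\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale={0.8,0.85}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openproblem}{Open Problem}[section]

\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title{\bf The Complexity of Deciding and Counting Nash Equilibria\\
in Very Sparse Symmetric Win-Lose Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bil\`o and Mavronicolas proved that fifteen decision problems about Nash
equilibria are $\NP$-complete for symmetric win-lose bimatrix games. Their
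games are dense. We show that all fifteen problems stay $\NP$-complete when
the game is also \emph{2-sparse}: each row and each column of each utility
matrix has at most two ones. This is optimal, since we show that all fifteen
are in $\PP$ for 1-sparse games. It also contrasts with the search problem,
which is known to be polynomial for 2-sparse games. The counting versions are
$\#\PP$-hard for 2-sparse games, and the non-trivial parity versions are
$\oplus\PP$-hard for 3-sparse games.

We also prove two conjectures of Bil\`o and Mavronicolas about symmetric
win-lose bimatrix games. Deciding the existence of a (Strongly) Pareto-Optimal
Nash equilibrium is $\NP$-complete, and computing the parity of the number of
non-uniform Nash equilibria is $\oplus\PP$-hard.
\end{abstract}

\section{Introduction}

\subsection{Framework and Motivation}

\subsubsection{Win-Lose, Symmetric and Sparse Games}

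How simple can a bimatrix game be while questions about its Nash equilibria
remain hard? We impose three restrictions together. A game is \emph{win-lose}
if its utilities lie in $\{0,1\}$. It is \emph{symmetric} if its two matrices
are transposes of each other. It is \emph{$d$-sparse} if every row and every
column of both matrices has at most $d$ non-zero entries.

\subsubsection{The Search Problem}

Finding a Nash equilibrium of a bimatrix game is
$\mathcal{PPAD}$-complete~\cite{CDT09,DGP09}, also for win-lose
games~\cite{AKV05}. The effect of sparsity on this problem is now understood.
For 2-sparse win-lose games an equilibrium can be found in polynomial
time~\cite{CDT06,CLR06}. Batziou, Fearnley, Ghosh and Savani~\cite{BFGS26}
recently proved $\mathcal{PPAD}$-hardness for 3-sparse win-lose games.

\subsubsection{Decision, Counting and Parity Problems}

Asking for an equilibrium with an extra property, or for a second
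equilibrium, usually gives an $\NP$-complete problem~\cite{CS08,GZ89}. Two
such problems were shown hard for win-lose games in~\cite{BDL08,CS05}. Bil\`o
and Mavronicolas~\cite[Theorem 7.1]{BM19} then proved that fifteen of them
are $\NP$-complete for symmetric win-lose games. We call these fifteen
problems the \emph{catalog} and list them in Section~\ref{sec:problems}. The
same theorem gives $\#\PP$-hardness of their counting versions and
$\oplus\PP$-hardness of all but two of their parity versions. Of those two,
one is trivial and the other was left open.

\subsubsection{State-of-the-Art and Statement of Results}

To our knowledge, \cite[Theorem 7.1]{BM19} is the strongest result on the
catalog for bimatrix games, and no hardness was known for win-lose games of
any constant sparsity. We prove the following for symmetric win-lose games
with $N$ strategies.

\begin{enumerate}
\item \emph{Every problem in the catalog is $\NP$-complete for 2-sparse
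games} (Theorem~\ref{thm:main}) \emph{and is in $\PP$ for 1-sparse games}
(Theorem~\ref{thm:one}). Under the Exponential Time Hypothesis (ETH), none
can be solved in time $2^{o(N)}$ for 2-sparse games.

\item The counting versions are $\#\PP$-hard for 2-sparse games that have
finitely many equilibria (Theorem~\ref{thm:count}).

\item The non-trivial parity versions are $\oplus\PP$-hard for 3-sparse games
that have finitely many equilibria (Theorem~\ref{thm:parity}). This includes
the open case, and so proves~\cite[Conjecture 8.2]{BM19}.

\item Deciding the existence of a Pareto-Optimal, or of a Strongly
Pareto-Optimal, equilibrium is $\NP$-complete (Theorem~\ref{thm:pareto}).
This proves~\cite[Conjecture 8.1]{BM19}. Here density is necessary: both
problems can be solved in time $2^{O(d)}N^{O(1)}$ for $d$-sparse games.
\end{enumerate}

So decision becomes hard one level of sparsity earlier than search. In a
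2-sparse game one equilibrium is easy to find, but it is co-$\NP$-hard to
tell whether it is the only one.

\subsection{The Techniques}

We view a game as a digraph and a rescaled equilibrium as a weighting of its
vertices. The reductions in~\cite{BM19,CS08} make the players spread their
probability evenly over the variables of a formula. They do so with
strategies that interact with many others, and those are not available in a
sparse game. We use three devices instead.

\begin{itemize}
\item \emph{A track.} An assignment is encoded by one long directed cycle,
along which the weights are equal automatically. A vertex with just two
out-neighbors then suffices to forbid a pair of choices.

\item \emph{A comb.} A gadget with known equilibria is attached upstream of
the track by a single arc. If the formula is unsatisfiable, only the
equilibria of the gadget remain.

\item \emph{A junction.} Where two paths merge, a 2-sparse game tends to
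have a continuum of equilibria. The junction is a 2-sparse merge that has
none. It lets us count.
\end{itemize}

\subsection{Evaluation and Comparison to Related Work}

For a formula with $n$ variables, the games in~\cite{BM19} have $\Omega(n^2)$
strategies, and some strategies win against $\Omega(n^2)$ others. They
therefore give only a $2^{\Omega(\sqrt N)}$ lower bound under ETH. Our games
have linear size, and our bound matches the $2^{O(N)}$ time of support
enumeration. Our main reduction also tolerates approximation
(Corollary~\ref{cor:approx}), an extension anticipated but not proved
in~\cite{BM19}.

Several ingredients come from earlier work. Our \emph{states} are, up to
scaling and orientation, the good assignments of Codenotti and
\v{S}tefankovi\v{c}~\cite{CS05}. Cycles and regular subgraphs were used to
describe equilibria in~\cite{AOV07,BDL08,CLR06}. The track adapts the
reduction of Gabow, Maheshwari and Osterweil~\cite{GMO76} for paths that
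avoid forbidden pairs. Making a gadget a parameter of the reduction is the
plan of~\cite{BM19}. Lemma~\ref{lem:bip} restates the known description of
the equilibria of the $\mathsf{GHR}$-symmetrization~\cite{BM19,GHR63,JPT86}.
Splitting vertices produces an imitation game, and our proof of
Theorem~\ref{thm:pareto} follows~\cite{GZ89,MT10} in encoding cliques as
supports. The algorithm in that theorem is in the spirit of~\cite{HHKW13}.

Two later papers treat different questions. Bil\`o, Hansen and
Mavronicolas~\cite{BHM23} study win-lose games with three or more players.
Ghosh, Goldberg and Hollender~\cite{GGH26} study search under the promise
that the equilibrium is unique.

\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up the framework and Section~\ref{sec:gadgets}
presents the gadgets. Section~\ref{sec:reduction} gives the reduction for the
decision problems, and Section~\ref{sec:rigid} gives those for counting and
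parity. The theorems are proved in Section~\ref{sec:results}.
Section~\ref{sec:discussion} lists what remains open.

\section{Framework and Preliminaries}\label{sec:prelim}

\subsection{Games and Digraphs}

Let $D=(V,E)$ be a digraph, possibly with loops, and let $N=|V|$. In the game
$\G(D)$ both players have strategy set $V$. A player who chooses $u$ against
$v$ gets utility $1$ if $(u,v)\in E$, and $0$ otherwise. These are exactly
the symmetric win-lose bimatrix games. The game is $d$-sparse if and only if
all in-degrees and out-degrees of $D$ are at most $d$, and we then call $D$
$d$-sparse too.

A \emph{source} is a vertex of in-degree $0$. Being \emph{source-free} is the
positive utility property of~\cite{BM19}. Paths and cycles are directed and
simple. The \emph{cover} $D^\times$ has vertex set $V\times\{1,2\}$ and an arc
$(u,i)\to(v,3-i)$ for each $(u,v)\in E$ and $i\in\{1,2\}$. Its \emph{layer}
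$i$ is $V\times\{i\}$. The \emph{split} $D^\pm$ has vertices $v^-,v^+$ and an
arc $v^-\to v^+$ for each $v\in V$, and an arc $u^+\to v^-$ for each
$(u,v)\in E$. For $S\subseteq V$ we write $S^-$, $S^+$ and $S^\pm=S^-\cup S^+$
for the corresponding sets.

\subsection{Nash Equilibria and States}

Fix a mixed profile $\sigma=(\sigma_1,\sigma_2)$. Let $\U_i$ be the expected
utility of player $i$, and let $\beta_i$ be her best-response utility. The
profile is a \emph{Nash equilibrium} if, for both $i$, every strategy in
$\Supp(\sigma_i)$ earns $\beta_i$. We call it a \emph{loose equilibrium} if
every such strategy earns more than $\beta_i/2$. If $D$ is source-free, then
always $\beta_i\ge 1/N$.

Consider a weighting $z:V\to\mathbb R_{\ge0}$. A vertex is \emph{active} if
its weight is positive. The \emph{load} of a vertex is the total weight of
its out-neighbors. We call $z$ a \emph{state} of $D$ if all loads are at most
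$1$ and every active vertex has load exactly $1$. We call it a \emph{loose
state} if all loads are at most $1$ and every active vertex has load more
than $1/2$. The zero weighting is a state. The following facts are immediate,
and (S1) and (S4) hold for loose states as well.

\begin{itemize}
\item[(S1)] An active vertex has an active out-neighbor. Hence a path of
active vertices leads from it to a cycle of active vertices.
\item[(S2)] If $v$ is the only active out-neighbor of an active vertex, then
$z(v)=1$. (In a loose state, $z(v)>1/2$.)
\item[(S3)] If a vertex has an out-neighbor of weight $1$, then its other
out-neighbors are inactive.
\item[(S4)] If no arc leaves $S\subseteq V$, then $z$ restricted to $S$ is a
state of the subdigraph induced by $S$.
\end{itemize}

\begin{lemma}\label{lem:states}
For a mixed profile $\sigma$ with $\beta_1,\beta_2>0$, set
$z_\sigma(v,i)=\sigma_i(v)/\beta_{3-i}$. The map $\sigma\mapsto z_\sigma$ is a
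bijection from the Nash equilibria of $\G(D)$ with both utilities positive to
the non-zero states of $D^\times$. The utility $\U_i$ is the reciprocal of the
total weight of layer $3-i$. Moreover, if $\sigma$ is a loose equilibrium,
then $z_\sigma$ is a loose state.
\end{lemma}

\begin{proof}
The load of $(u,i)$ under $z_\sigma$ is the utility of $u$ for player $i$,
divided by $\beta_i$. So $\sigma$ is a (loose) equilibrium exactly when
$z_\sigma$ is a (loose) state. Conversely, let $z$ be a non-zero state. By
(S1) both layers contain active vertices, so normalizing the layers gives a
mixed profile $\sigma$. The largest load in each layer is $1$. Hence
$\beta_i$ is the reciprocal of the weight of layer $3-i$, and $z_\sigma=z$.
\end{proof}

\begin{lemma}\label{lem:bip}
Let $D$ be source-free and bipartite with sides $X$ and $Y$. The Nash
equilibria of $\G(D)$ correspond bijectively to the ordered pairs $(z,z')$ of
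states of $D$ that are not both zero. Player $1$ plays the normalization of
$z|_X+z'|_Y$, and player $2$ plays that of $z'|_X+z|_Y$. The equilibrium is
symmetric if and only if $z=z'$.
\end{lemma}

\begin{proof}
The cover consists of two disjoint copies of $D$. One is on
$(X\times\{1\})\cup(Y\times\{2\})$ and the other is on the remaining vertices.
Now apply Lemma~\ref{lem:states}. Since $\sigma_1=\sigma_2$ implies
$\beta_1=\beta_2$, an equilibrium is symmetric exactly when the two layers
carry the same weights.
\end{proof}

An equilibrium is \emph{Pareto-Optimal} if no mixed profile is better for one
player and at least as good for the other. It is \emph{Strongly
Pareto-Optimal} if no mixed profile is better for both. For two players this
is the definition in~\cite{BM19}, because an equilibrium already rules out
profitable deviations by one player.

\begin{lemma}\label{lem:pareto}
Suppose that $D$ has arcs $u\to v$ and $v\to u'$, as it does when it is
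source-free.
\begin{enumerate}
\item[(1)] An equilibrium with $\U_1+\U_2<1$ is neither Pareto-Optimal nor
Strongly Pareto-Optimal.
\item[(2)] If $D$ has no loop and no 2-cycle, then an equilibrium with
$\U_1+\U_2=1$ has both properties.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\theta$ with $\U_1<\theta<1-\U_2$. Let player $1$ play $v$.
Let player $2$ play $u'$ with probability $\theta$ and $u$ with probability
$1-\theta$. They get at least $\theta$ and $1-\theta$, so both are better off.
For (2), the utilities sum to at most $1$ in every profile.
\end{proof}

\subsection{Decision Problems about Nash Equilibria}\label{sec:problems}

The catalog consists of the problem \textsf{$\exists$ $k+1$ NASH}, which asks
for at least $k+1$ equilibria for a fixed $k\ge1$, and of the fourteen
problems below. Each of these asks for an equilibrium with the stated
property. The number $u$, the integer $k$ and the sets $T_1,T_2$ are part of
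the input, and conditions on $i$ are required for both players. We shorten
the names of~\cite{BM19}.

\begin{center}\small
\begin{tabular}{|l|l|}
\hline
\textsf{SMALL} / \textsf{LARGE UTILITIES} & $\U_i\le u$ \ / \ $\U_i\ge u$\\
\textsf{SMALL} / \textsf{LARGE TOTAL UTILITY} & $\U_1+\U_2\le u$ \ / \ $\U_1+\U_2\ge u$\\
\textsf{SMALL} / \textsf{LARGE SUPPORTS} & $|\Supp(\sigma_i)|\le k$ \ / \ $|\Supp(\sigma_i)|\ge k$\\
\textsf{RESTRICTED} / \textsf{RESTRICTING SUPPORTS} & $\Supp(\sigma_i)\subseteq T_i$ \ / \ $\Supp(\sigma_i)\supseteq T_i$\\
\textsf{SMALL PROBABILITIES} & no probability exceeds $1/2$\\
\textsf{UNIFORM} / \textsf{$\neg$UNIFORM} & both / not both $\sigma_i$ are uniform on their supports\\
\textsf{$\neg$SYMMETRIC} & $\sigma_1\ne\sigma_2$\\
\textsf{$\neg$PARETO-OPTIMAL} & $\sigma$ is not Pareto-Optimal\\
\textsf{$\neg$STRONGLY PARETO-OPTIMAL} & $\sigma$ is not Strongly Pareto-Optimal\\
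\hline
\end{tabular}
\end{center}

All fifteen problems are in $\NP$ for symmetric win-lose
games~\cite[Theorem 7.1]{BM19}. For each of the fourteen, the \emph{counting
version} asks for the number of equilibria with the property, and the
\emph{parity version} asks for that number modulo $2$. We consider these only
for games with finitely many equilibria.

We use three further known results.
\begin{itemize}
\item Under ETH, \textsf{3SAT} with $n$ variables and $m$ clauses has no
$2^{o(n+m)}$-time algorithm~\cite{IPZ01}.
\item Computing the parity of the number $\#\phi$ of satisfying assignments
of a \textsf{3SAT} formula $\phi$ is $\oplus\PP$-complete, and $\oplus\PP$ is
closed under complement~\cite{PZ83}.
\item Counting the perfect matchings of a 3-regular bipartite graph is
$\#\PP$-hard~\cite{DL92}.
\end{itemize}

\section{Sparse Win-Lose Gadgets}\label{sec:gadgets}

A \emph{gadget} is a source-free digraph with a distinguished vertex $h$, its
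\emph{port}. The gadgets below are 2-sparse and their ports have out-degree
$1$.

\subsection{The Cyclic Gadget $C_M$}

Let $C_M$ be the cycle on $M$ vertices, with any vertex as its port. So $C_1$
is a single vertex with a loop. By (S1) and (S2), the only non-zero state of a
cycle is the all-ones weighting.

\begin{proposition}\label{prop:cyclic}
For odd $M$, the game $\G(C_M)$ has exactly one Nash equilibrium. In it both
players are uniform on all $M$ strategies and get utility $1/M$.
\end{proposition}

\begin{proof}
The cover is one cycle of length $2M$. Apply Lemma~\ref{lem:states}.
\end{proof}

\subsection{The Non-Uniform Gadget $B$}

The gadget $B$ has eight vertices and the arcs
\[
x_1\to y_1,\qquad x_2\to y_2,\qquad x_3\to h\to g\to y_3,\qquad
y_i\to x_j\quad(i,j\in\{1,2,3\},\ i\ne j).
\]
It is bipartite, with sides $\{x_1,x_2,x_3,g\}$ and $\{y_1,y_2,y_3,h\}$.

\begin{proposition}\label{prop:nonuniform}
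The only non-zero state of $B$ gives weight $1/2$ to $x_1,x_2,x_3$ and weight
$1$ to the other vertices. Consequently $\G(B)$ has no uniform Nash
equilibrium.
\end{proposition}

\begin{proof}
This weighting is a state. Let $z$ be any non-zero state. By (S1), some $x_i$
is active. Whenever $x_i$ is active, so is $y_i$, and then the weights of the
other two $x$-vertices sum to $1$. So two of them are active, say $x_i$ and
$x_j$. With $x_l$ the third, $z(x_i)=z(x_j)=1-z(x_l)$. The load of $y_l$ is
$2-2z(x_l)\le1$, so $x_l$ is active. Then $y_l$ is active, its load is $1$,
and all three weights are $1/2$. The other weights follow from (S2).

The vertices $x_3$ and $g$ lie on the same side and have different positive
weights. So by Lemma~\ref{lem:bip}, some player is non-uniform in every
equilibrium.
\end{proof}

\subsection{Attaching a Gadget}

Let $\hD$ be a gadget, and let $D$ be a digraph whose sources are
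$w_1,\dots,w_q$, with $q\ge1$. The digraph $\hD\triangleright D$ consists of
$\hD$, $D$, a new path $r_1\to r_2\to\dots\to r_{2q}$ called the \emph{comb},
and the arcs
\[
h\to r_1,\qquad r_{2j}\to w_j\quad(1\le j\le q).
\]
It is source-free. No arc leaves $D$ and no arc enters $\hD$. It is 2-sparse
if $\hD$ and $D$ are 2-sparse and the port has out-degree $1$ in $\hD$. It is
bipartite if $\hD$ and $D$ are bipartite and all $w_j$ lie on one side.

The comb is acyclic and can be left only through a vertex $w_j$. So (S1)
gives:

\begin{observation}\label{obs:comb}
Consider a loose state of $\hD\triangleright D$ or of its cover. If no (copy
of a) vertex $w_j$ is active, then no (copy of a) comb vertex is active.
\end{observation}

\section{The Sparse Reduction}\label{sec:reduction}

Fix a \textsf{3SAT} formula $\phi$ with $n$ variables and $m\ge3$ clauses.

\subsection{The Track}

We build a digraph $H$ together with a family of \emph{forbidden pairs} of its
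vertices. A \emph{piece} is an acyclic digraph with an entry and an exit. A
single vertex is a piece, and two pieces $F,F'$ can be composed in two ways.
\begin{itemize}
\item The \emph{series} composition $F\cdot F'$ adds an arc from the exit of
$F$ to the entry of $F'$.
\item The \emph{parallel} composition $F\,|\,F'$ adds four vertices
$f,e,e',j$. The new entry $f$ has arcs to the entries of $F$ and $F'$. The
exit of $F$ has an arc to $e$, and the exit of $F'$ has an arc to $e'$. Both
$e$ and $e'$ have an arc to the new exit $j$. The pair $\{e,e'\}$ is declared
forbidden.
\end{itemize}

Write $[\ell]$ for a fresh \emph{test vertex} labeled with the literal $\ell$.
The piece of a clause $\ell_1\vee\ell_2\vee\ell_3$ is
\[
[\ell_1]\ \Big|\ \Big([\overline{\ell_1}]\cdot
\big(\,[\ell_2]\ \big|\ ([\overline{\ell_2}]\cdot[\ell_3])\,\big)\Big).
\]
It has three paths from entry to exit, with labels $(\ell_1)$,
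$(\overline{\ell_1},\ell_2)$ and
$(\overline{\ell_1},\overline{\ell_2},\ell_3)$. An assignment that satisfies
the clause makes all labels true on exactly one of these paths. Any other
assignment does so on none.

For each literal $\ell$, let $L_\ell$ be a path consisting of one unpaired
vertex and one \emph{twin} for each test vertex labeled $\overline\ell$. Each
test vertex forms a forbidden pair with its twin. The piece of a variable $v$
is $L_v\,|\,L_{\overline v}$. There are $q=n+7m$ forbidden pairs in total.

The \emph{track} $H$ is the series composition of a path $s_1\to\dots\to s_q$,
called the \emph{stem}, with all variable pieces and all clause pieces. It is
closed by an arc from the final exit to $s_1$. It has $\nu=O(n+m)$ vertices.
A \emph{lap} is a cycle of $H$. A lap is \emph{valid} if it contains no
forbidden pair.

\begin{lemma}\label{lem:track}
The track has the following properties.
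\begin{enumerate}
\item[(H1)] All in-degrees and out-degrees are $1$ or $2$, and each vertex is
in at most one forbidden pair.
\item[(H2)] Every lap contains the stem, and no lap contains two
out-neighbors of the same vertex.
\item[(H3)] Two in-neighbors of the same vertex form a forbidden pair.
\item[(H4)] There are exactly $\#\phi$ valid laps.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the vertices $f$ have two out-neighbors, and only the vertices $j$ have
two in-neighbors. This gives (H1) and (H3). Every lap uses the closing arc,
and it uses at most one branch of each parallel composition. This gives (H2),
and shows that no lap contains a pair $\{e,e'\}$.

A lap defines an assignment, in which $\ell$ is true if the lap uses $L_\ell$.
The lap contains the twin of a test vertex exactly when the label of that
vertex is false. So the lap is valid exactly when all its test vertices have
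true labels. A satisfying assignment therefore extends to one valid lap, and
any other assignment to none.
\end{proof}

\subsection{The Verifier and Its States}

The \emph{verifier} $D_\phi$ consists of the split $H^\pm$ and of
\emph{checkers} $w_1,\dots,w_q$, one for each forbidden pair. The checker of
$\{u,v\}$ has arcs to $u^+$ and $v^+$. By (H1), $D_\phi$ is 2-sparse and its
sources are the checkers. It is bipartite: the vertices $v^+$ form one side,
and the vertices $v^-$ and the checkers form the other.

For a valid lap $P$, let $\chi_P$ be the indicator vector of $P^\pm$. By (H2)
and validity, no vertex has two out-neighbors in $P^\pm$. So $\chi_P$ is a
state of $D_\phi$.

\begin{lemma}\label{lem:verifier}
\begin{enumerate}
\item[(1)] If $D_\phi$ has a non-zero loose state, then $\phi$ is satisfiable.
\item[(2)] Every non-zero state of $D_\phi$ agrees on $H^\pm$ with $\chi_P$,
for some valid lap $P$.
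\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a non-zero loose state. By (S1) it has an active cycle. Checkers
are sources, so this cycle is $P^\pm$ for some lap $P$. By (S2),
$z(v^+)>1/2$ for every $v\in P$. If $P$ contained a forbidden pair, its
checker would have load more than $1$. So $P$ is valid, and (1) follows from
(H4).

Now let $z$ be a state, so that $z(v^+)=1$ for every $v\in P$. Suppose that
some vertex of $H^\pm$ outside $P^\pm$ is active. By (S1) and (H2), a path of
active vertices leads from it into $P^\pm$. The arc by which the path enters
has the form $u^+\to v^-$, with $u\notin P$ and $v\in P$. Let $u'$ be the
predecessor of $v$ on $P$. By (H3) the pair $\{u,u'\}$ is forbidden, and its
checker has load $z(u^+)+1>1$. This is a contradiction. So the active vertices
of $H^\pm$ are those of $P^\pm$, and they have weight $1$ by (S2).
\end{proof}

\subsection{Proof of the Reduction}

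Fix a gadget $\hD$, and set $\G=\G(\hD\triangleright D_\phi)$.

\begin{proposition}\label{prop:unsat}
If $\phi$ is unsatisfiable, then $\G$ and $\G(\hD)$ have the same Nash
equilibria and the same loose equilibria.
\end{proposition}

\begin{proof}
Let $\sigma$ be a loose equilibrium of $\G$. By Lemma~\ref{lem:states},
$z_\sigma$ is a loose state of the cover. Since $D_\phi$ is bipartite,
$D_\phi^\times$ consists of two disjoint copies of $D_\phi$, and no arc leaves
either copy. By (S4) and Lemma~\ref{lem:verifier}(1), $z_\sigma$ vanishes on
both. By Observation~\ref{obs:comb}, both supports of $\sigma$ lie in $\hD$.

No arc enters $\hD$. So against a mixed strategy supported in $\hD$, every
strategy outside $\hD$ earns $0$. For profiles supported in $\hD$, the (loose)
equilibrium conditions of the two games are therefore the same.
\end{proof}

\begin{proposition}\label{prop:sat}
Let $P$ be a valid lap with $p$ vertices, so that $3\le p\le\nu$. Let $w$ be
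the checker of the pair $\{e,e'\}$ of the first variable piece. For
$\theta\in[0,1]$, define $\sigma^\theta$ as follows.
\begin{itemize}
\item Player $1$ puts probability $1/(p+\theta)$ on each vertex of $P^-$, and
probability $\theta/(p+\theta)$ on $w$.
\item Player $2$ is uniform on $P^+$.
\end{itemize}
Then $\sigma^\theta$ is a Nash equilibrium of $\G$, with $\U_1=1/p$ and
$\U_2=1/(p+\theta)$.
\end{proposition}

\begin{proof}
Since $P$ is valid, no vertex has two out-neighbors in $P^+$. Every vertex of
$P^-$ has one. So does $w$, because $P$ contains $e$ or $e'$. Hence player $1$
plays only best responses.

The only in-neighbor of $w$ is on the comb. With (H2), this shows that no
vertex has two out-neighbors in $P^-\cup\{w\}$. So no strategy earns more than
$1/(p+\theta)$ for player $2$. Every vertex of $P^+$ earns exactly this much.
\end{proof}

\section{Reductions with Finitely Many Equilibria}\label{sec:rigid}

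The continuum in Proposition~\ref{prop:sat} is convenient for decision
problems, but it prevents counting. Call a digraph \emph{rigid} if it is
source-free and bipartite, and each of its non-zero states is
$\{0,1\}$-valued with at least three active vertices on each side. We write
$D\sqcup B$ for the disjoint union of $D$ and the gadget $B$.

\begin{lemma}\label{lem:rigid}
Let $D$ be rigid, with $\kappa$ states including the zero state.
\begin{enumerate}
\item[(1)] $\G(D)$ has $\kappa^2-1$ Nash equilibria. Of these, $\kappa-1$ are
symmetric and $\kappa(\kappa-1)$ are not. All are uniform, have probabilities
at most $1/3$, and are neither Pareto-Optimal nor Strongly Pareto-Optimal.
\item[(2)] $\G(D\sqcup B)$ has $4\kappa^2-1$ Nash equilibria, of which exactly
$3\kappa^2$ are non-uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
The counts in (1) follow from Lemma~\ref{lem:bip}. In each equilibrium, each
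layer carries a $\{0,1\}$-vector with at least three ones. So both players are
uniform, and all probabilities and both utilities are at most $1/3$. Now apply
Lemma~\ref{lem:pareto}(1).

By Proposition~\ref{prop:nonuniform}, $D\sqcup B$ has $2\kappa$ states, and so
$4\kappa^2$ ordered pairs of states. In $3\kappa^2$ of these pairs some member
is non-zero on $B$. These are exactly the pairs in which some layer carries
both a weight $1/2$ and a weight $1$.
\end{proof}

\subsection{The Junction}

A \emph{junction} has fourteen \emph{regular} vertices, with the arcs
\[
a_1\to a_2\to a_3\to a_4\to c_0,\qquad
b_1\to b_2\to b_3\to b_4\to c_0,\qquad
c_0\to c_1\to\dots\to c_5 .
\]
It also has seven \emph{auxiliary} vertices $a^*,b^*,t_1,t_2,t_3,t_4,w$, with
the arcs
\[
\begin{array}{lll}
a_4\to a^*, & a^*\to b_2,\ t_1, & t_i\to t_{i+1},\ c_{i+1}\quad(i=1,2,3),\\[2pt]
b_4\to b^*, & b^*\to a_2,\ t_1, & t_4\to a_4,\ b_4,\qquad w\to t_2,\ t_4 .
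\end{array}
\]
Here $u\to v,\,v'$ stands for two arcs. The junction is symmetric under
exchanging the letters $a$ and $b$.

Let $K$ be a digraph in which all in-degrees and out-degrees equal $2$. The
digraph $J(K)$ has one junction for each vertex of $K$. An arc $(u,v)$ of $K$
becomes an arc from $c_5$ in the junction of $u$ to $a_1$ or $b_1$ in the
junction of $v$. Each $a_1$ and each $b_1$ receives one such arc.

By inspection, $J(K)$ is 2-sparse and its sources are the vertices $w$. It is
bipartite, and one side consists of the vertices
$a_1,a_3,b_1,b_3,c_0,c_2,c_4,a^*,b^*,t_2,t_4$ of all junctions. Call a cycle
\emph{regular} if it has no auxiliary vertex. Regular cycles correspond
bijectively to cycles of $K$. Two regular cycles are disjoint if and only if
the corresponding cycles of $K$ are.

\begin{lemma}\label{lem:junction}
In a state $z$ of $J(K)$, each junction satisfies the following, and also the
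same with $a$ and $b$ exchanged.
\begin{enumerate}
\item[(1)] If $a_2$ is active, then $b_4,a^*,b^*,t_2,t_3,t_4$ are inactive.
\item[(2)] If $a_1$ is active, then $a_2$ is active and $t_1$ is inactive.
\item[(3)] The vertices $t_1,t_3,t_4$ are not all active.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S2), $z(a_3)=z(a_4)=1$. By (S3) at $t_4$, the vertex $b_4$ is
inactive. By (S1), so are $b_3$ and $b_2$. If $a^*$ were active, (S2) would
give $z(t_1)=1$, and $b^*$ would have load $z(a_2)+1>1$. So $a^*$ is inactive,
and (S2) gives $z(c_0)=\dots=z(c_5)=1$. Now (S3) at $b_4,t_1,t_2,t_3$ shows
that $b^*,t_2,t_3,t_4$ are inactive.

(2) By (S2), $z(a_2)=1$. Apply (S3) at $b^*$.

(3) Suppose that $t_1$ and $t_3$ are active. The load of $t_2$ is
$z(t_3)+z(c_3)\le1$, so $z(c_3)<1$. Hence $c_2$ is inactive, by (S2). Then
(S2) at $t_1$ gives $z(t_2)=1$, and (S3) at $w$ shows that $t_4$ is inactive.
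\end{proof}

\begin{proposition}\label{prop:junction}
The states of $J(K)$ are exactly the indicator vectors of the (possibly
empty) unions of pairwise disjoint regular cycles.
\end{proposition}

\begin{proof}
Consider such a union. Only $t_4$ and $c_5$ have two regular out-neighbors.
The union cannot contain both $a_4$ and $b_4$, since each would be followed by
$c_0$. It cannot contain both out-neighbors of $c_5$, since each would be
preceded by $c_5$. So all loads are at most $1$, and the indicator vector is a
state.

Conversely, fix a state. We first show that every active cycle is regular.
Suppose not. The cycle contains no source $w$. The other auxiliary vertices
induce an acyclic digraph, which the cycle can enter only by an arc
$a_4\to a^*$ or $b_4\to b^*$. By symmetry, assume that it uses $a_4\to a^*$.
It arrives at $a_4$ either along $a_2\to a_3\to a_4$ or along
$t_1\to t_2\to t_3\to t_4\to a_4$. The first case contradicts
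Lemma~\ref{lem:junction}(1), and the second contradicts
Lemma~\ref{lem:junction}(3).

Now let an active cycle cross a junction, say along
$a_1,\dots,a_4,c_0,\dots,c_5$. Apart from their predecessors on the cycle,
these vertices have only the in-neighbors $b^*,t_4,b_4,t_1,t_2,t_3$. All of
these are inactive, by Lemma~\ref{lem:junction}(1) and (2). So each vertex of
an active cycle has exactly one active in-neighbor. It follows that distinct
active cycles are disjoint, and that no path of active vertices enters an
active cycle from outside. By (S1), every active vertex then lies on an active
cycle. By (S2), its weight is $1$.
\end{proof}

\begin{corollary}\label{cor:junction}
Let $A$ be the adjacency matrix of $K$. The digraph $C_6\triangleright J(K)$
is 2-sparse and rigid, and it has $2\per(\mathrm{Id}+A)$ states.
\end{corollary}

\begin{proof}
By (S4), Proposition~\ref{prop:junction} and Observation~\ref{obs:comb}, every
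state vanishes on the comb. So a state consists of a state of $J(K)$ and one
of the two states of $C_6$. Every such combination is a state, since the comb
vertices then have load $0$. Finally, $\per(\mathrm{Id}+A)$ counts the sets of
pairwise disjoint cycles of $K$, including the empty set.
\end{proof}

\subsection{The Ring}

Permanents are easy modulo $2$, so for parity we return to the verifier. Let
$R_\phi$ consist of $D_\phi$, a new cycle
$\rho_1\to\rho_1'\to\rho_2\to\dots\to\rho_q\to\rho_q'\to\rho_1$ called the
\emph{ring}, and the arcs
\[
\rho_j\to s_j^+,\qquad \rho_j'\to s_j^-,\qquad \rho_j'\to w_j
\qquad(1\le j\le q).
\]
It is source-free, with in-degrees at most $2$ and out-degrees at most $3$. It
is bipartite, with the $\rho_j'$ on the side of the vertices $v^+$.

\begin{proposition}\label{prop:ring}
The digraph $R_\phi$ is rigid and has $\#\phi+2$ states.
\end{proposition}

\begin{proof}
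The zero weighting, the indicator vector of the ring, and the vectors $\chi_P$
for valid laps $P$ are all states. Let $z$ be any state. If $z$ vanishes on
$D_\phi$, then it is one of the two states of the ring. Otherwise, by (S4) and
Lemma~\ref{lem:verifier}(2), it agrees with some $\chi_P$ on $H^\pm$. By (H2),
$z(s_j^-)=z(s_j^+)=1$ for all $j$. So (S3) at the ring vertices shows that the
ring and all checkers are inactive, and $z=\chi_P$. The count follows from
(H4).
\end{proof}

\section{Complexity Results}\label{sec:results}

\subsection{Decision Problems for 2-Sparse Games}

\begin{theorem}\label{thm:main}
Each of the fifteen problems in the catalog is $\NP$-complete for 2-sparse
symmetric win-lose bimatrix games. Under ETH, none of them can be solved in
time $2^{o(N)}$ on these games.
\end{theorem}

\begin{proof}
Only hardness needs proof. We map $\phi$ to the 2-sparse game
$\G(\hD\triangleright D_\phi)$, where the gadget $\hD$ depends on the problem.
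If $\phi$ is unsatisfiable, the equilibria are those of $\G(\hD)$
(Proposition~\ref{prop:unsat}). If $\phi$ is satisfiable, they include all
profiles $\sigma^\theta$ (Proposition~\ref{prop:sat}). So it suffices that no
equilibrium of $\G(\hD)$ has the property in question, and that some
$\sigma^\theta$ has it.

\medskip\noindent\emph{Group I: $\hD=C_1$.}
The only equilibrium of $\G(C_1)$ is the pure profile $(h,h)$. It is symmetric
and uniform. It gives both players utility $1$, so it is Pareto-Optimal and
Strongly Pareto-Optimal. The profile $\sigma^{1/2}$ is non-symmetric and
non-uniform, and its supports avoid $h$. Its probabilities and utilities are
at most $1/3$, so by Lemma~\ref{lem:pareto}(1) it has neither optimality
property. This settles the following ten problems:
\begin{itemize}
\item \textsf{SMALL UTILITIES} with $u=1/2$, and \textsf{SMALL TOTAL UTILITY}
with $u=1$;
\item \textsf{LARGE SUPPORTS} with $k=2$, and \textsf{SMALL PROBABILITIES};
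\item \textsf{RESTRICTED SUPPORTS} with $T_1=T_2=V\setminus\{h\}$;
\item \textsf{RESTRICTING SUPPORTS} with $T_1=\{s_1^-\}$ and $T_2=\{s_1^+\}$;
\item \textsf{$\neg$UNIFORM}, \textsf{$\neg$SYMMETRIC},
\textsf{$\neg$PARETO-OPTIMAL} and \textsf{$\neg$STRONGLY PARETO-OPTIMAL}.
\end{itemize}
The game has one equilibrium if $\phi$ is unsatisfiable, and infinitely many
otherwise. This settles \textsf{$\exists$ $k+1$ NASH} for every $k\ge1$.

\medskip\noindent\emph{Group II: $\hD=C_{2\nu+1}$.}
By Proposition~\ref{prop:cyclic}, the only equilibrium of $\G(\hD)$ has
supports of size $2\nu+1$ and utilities $1/(2\nu+1)$. The profile $\sigma^0$
has supports of size $p\le\nu$ and utilities $1/p\ge1/\nu$. This settles
\textsf{LARGE UTILITIES} with $u=1/\nu$, \textsf{LARGE TOTAL UTILITY} with
$u=2/\nu$, and \textsf{SMALL SUPPORTS} with $k=\nu$.

\medskip\noindent\emph{Group III: $\hD=B$.}
By Proposition~\ref{prop:nonuniform}, $\G(B)$ has no uniform equilibrium. The
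profile $\sigma^0$ is uniform. This settles \textsf{UNIFORM}.

\medskip
In each group $N=O(n+m)$, which gives the bound under ETH.
\end{proof}

The same two propositions show that, for any fixed gadget $\hD$, it is
co-$\NP$-hard to decide whether a symmetric win-lose game has the same
equilibria as $\G(\hD)$. They also give a gap version of Group I.

\begin{corollary}\label{cor:approx}
For a source-free 2-sparse digraph $D$ with a loop at a given vertex $h$, it
is $\NP$-hard to distinguish between the following two cases.
\begin{enumerate}
\item[(1)] $\G(D)$ has infinitely many Nash equilibria whose supports avoid
$h$.
\item[(2)] The pure profile $(h,h)$ is the only loose equilibrium of $\G(D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Propositions~\ref{prop:unsat} and~\ref{prop:sat} with $\hD=C_1$.
\end{proof}

A profile is \emph{$\varepsilon$-well-supported} if every strategy played by
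player $i$ earns at least $\beta_i-\varepsilon$. Since $\beta_i\ge1/N$, such a
profile is a loose equilibrium when $\varepsilon<1/(2N)$. So in case (2) there
is no other $\varepsilon$-well-supported profile for these $\varepsilon$.
Little room remains. In our games every out-degree is $1$ or $2$. Hence the
profile that is uniform on all strategies is $(1/N)$-well-supported, and in it
every strategy earns at least $\beta_i/2$.

\subsection{Counting and Parity Problems}

\begin{theorem}\label{thm:count}
For 2-sparse symmetric win-lose bimatrix games with finitely many Nash
equilibria, the counting versions of the fourteen problems in
Section~\ref{sec:problems} are $\#\PP$-hard. So are counting all Nash
equilibria and counting the symmetric ones.
\end{theorem}

\begin{proof}
Take a 3-regular bipartite graph. It has a perfect matching, which can be
found in polynomial time. Order the vertices so that this matching is the
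diagonal of the biadjacency matrix. The matrix is then $\mathrm{Id}+A$, where
$A$ is the adjacency matrix of a digraph $K$ with all in-degrees and
out-degrees equal to $2$. Let $D=C_6\triangleright J(K)$. By
Corollary~\ref{cor:junction}, $D$ is rigid, and its number $\kappa$ of states
is twice the number of perfect matchings.

For the eight problems that have a parameter $u$, $k$ or $T_i$, choose the
parameter so that the condition always holds. By Lemma~\ref{lem:rigid}(1), the
count for $\G(D)$ is then $\kappa^2-1$ for all problems except
\textsf{$\neg$SYMMETRIC} and \textsf{$\neg$UNIFORM}. It is $\kappa(\kappa-1)$
for \textsf{$\neg$SYMMETRIC}, and there are $\kappa-1$ symmetric equilibria.
For \textsf{$\neg$UNIFORM} use the 2-sparse game $\G(D\sqcup B)$, where the
count is $3\kappa^2$. Each of these numbers determines $\kappa$.
\end{proof}

Exchanging the players pairs up the non-symmetric equilibria, so the parity
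version of \textsf{$\neg$SYMMETRIC} is trivial. All the others are hard.

\begin{theorem}\label{thm:parity}
For 3-sparse symmetric win-lose bimatrix games with finitely many Nash
equilibria, the parity versions of the other thirteen problems, including
\textsf{$\neg$UNIFORM}, are $\oplus\PP$-hard. So are the parities of the
number of all Nash equilibria and of the number of symmetric ones.
\end{theorem}

\begin{proof}
Repeat the second paragraph of the previous proof with $D=R_\phi$. By
Proposition~\ref{prop:ring}, $\kappa=\#\phi+2$. Modulo $2$ we have
\[
\kappa^2-1\equiv\kappa-1\equiv\#\phi+1
\qquad\text{and}\qquad
3\kappa^2\equiv\#\phi .
\]
The claim follows because $\oplus\PP$ is closed under complement.
\end{proof}

\subsection{Decision Problems for 1-Sparse Games}

\begin{theorem}\label{thm:one}
Each of the fifteen problems in the catalog is in $\PP$ for 1-sparse symmetric
win-lose bimatrix games.
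\end{theorem}

\begin{proof}
Both $D$ and $D^\times$ are disjoint unions of paths and cycles. Let $Z$ be
the set of sources of $D$. Let $Z'$ be the set of sources $v$ that have an
out-neighbor, denoted by $\pi(v)$. A player has best-response utility $0$
exactly when her opponent's support lies in $Z$. So, up to exchanging the
players, every equilibrium is of one of three types.
\begin{itemize}
\item[(a)] $\U_1,\U_2>0$. By Lemma~\ref{lem:states}, (S1) and (S2), these
equilibria correspond to the non-empty sets of cycles of $D^\times$. Both
players are uniform on supports of a common size, and their utility is the
reciprocal of that size.
\item[(b)] $\U_1=\U_2=0$. These are all the profiles with both supports in
$Z$.
\item[(c)] $\U_1=0<\U_2$. Here $\Supp(\sigma_2)\subseteq Z'$ and
$\pi(\Supp(\sigma_2))\subseteq\Supp(\sigma_1)$.
\end{itemize}

Form a list of uniform profiles, one for each of the following pairs of
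supports and for its mirror image, omitting pairs with an empty member:
\begin{itemize}
\item the pair given by each single cycle of $D^\times$, and the pair given by
all its cycles together;
\item $(\{u\},\{v\})$ for all $u,v\in Z$, and $(Z,Z)$;
\item $(\{\pi(v)\},\{v\})$ for all $v\in Z'$, and $(V,Z')$.
\end{itemize}
The list has polynomial length, and all its members are equilibria. Let
$\sigma$ be any equilibrium. Checking the three types shows that the list has
\begin{itemize}
\item a member whose supports are contained in those of $\sigma$ and whose
utilities are at least those of $\sigma$;
\item a member whose supports contain those of $\sigma$;
\item a member whose utilities are at most those of $\sigma$, namely $(Z,Z)$
if $Z\ne\emptyset$ and the union of all cycles otherwise.
\end{itemize}
So scanning the list decides the four utility problems, the four support
problems, \textsf{SMALL PROBABILITIES} and \textsf{UNIFORM}.

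Next we decide \textsf{$\exists$ $k+1$ NASH}, \textsf{$\neg$UNIFORM} and
\textsf{$\neg$SYMMETRIC}. Suppose that $|Z|\ge2$ or $Z'\ne\emptyset$. Let
player $2$ play a source $v$. Let player $1$ mix $v$, in any proportion, with
a second source or with $\pi(v)$. These profiles are equilibria, so all three
answers are yes. Otherwise there are exactly $2^c-1+|Z|$ equilibria, where $c$
is the number of cycles of $D^\times$. All are uniform, and one is
non-symmetric exactly when the equilibrium of some single cycle is.

It remains to decide the two optimality problems. If $N=1$ or $D$ has no arc,
then all profiles give the same utilities and both answers are no. Otherwise
both answers are yes. If $Z\ne\emptyset$, then an equilibrium of type (b) is
worse for both players than the profile that is uniform on $V$. If
$Z=\emptyset$, then that profile is an equilibrium with utilities $1/N$. For
$N\ge3$, Lemma~\ref{lem:pareto}(1) applies to it. For $N=2$, a loop or a
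2-cycle gives both players utility $1$.
\end{proof}

\subsection{Pareto-Optimal Nash Equilibria}

\begin{theorem}\label{thm:pareto}
For symmetric win-lose bimatrix games, it is $\NP$-complete to decide whether
there is a Pareto-Optimal Nash equilibrium, and likewise whether there is a
Strongly Pareto-Optimal one. For $d$-sparse games both problems can be solved
in time $2^{O(d)}N^{O(1)}$. Under ETH, neither can be solved in time
$2^{o(d)}N^{O(1)}$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} In the following cases both answers are yes.
\begin{itemize}
\item $D$ has no arc. Then all profiles give the same utilities.
\item $D$ has a loop or a 2-cycle. Then some pure profile gives both players
utility $1$.
\item $D$ has an arc $u\to v$ but no two consecutive arcs. Then $(u,v)$ is an
equilibrium with utilities $(1,0)$, and no profile has a larger total.
\end{itemize}
In the remaining case, Lemma~\ref{lem:pareto} shows that both problems ask for
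an equilibrium with $\U_1+\U_2=1$. Call such an equilibrium \emph{decisive}.
An equilibrium is decisive exactly when every vertex of one support is
adjacent, in one direction or the other, to every vertex of the other support.

Given two sets $S_1,S_2$ that are completely adjacent in this sense, a linear
program tests whether some profile has $\Supp(\sigma_i)\subseteq S_i$ and
makes all of $S_i$ best responses, for both $i$. This gives membership in
$\NP$. In a $d$-sparse digraph each $S_i$ lies among the at most $2d$
neighbors of a single vertex. So there are at most $N^2 2^{4d}$ pairs to test.

\medskip\noindent\emph{Hardness.} Given $\phi$, define a digraph $Q$. Its
vertices are the $3m$ occurrences of literals and $m$ \emph{guards} $g_i$,
with indices taken modulo $m$. Two occurrences are joined by arcs in both
directions if they lie in different clauses and are not complementary. The
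guard $g_i$ has arcs to $g_{i+1}$ and to all occurrences outside clause $i$.
Since $m\ge3$, no guard lies on a 2-cycle.

The digraph $Q$ is source-free and has no loops. So $Q^\pm$ is source-free and
has no loop and no 2-cycle. By Lemma~\ref{lem:pareto}, it suffices to prove
that $\G(Q^\pm)$ has a decisive equilibrium if and only if $\phi$ is
satisfiable.

Suppose that $\phi$ has a satisfying assignment. Let $S$ contain one true
occurrence from each clause. Let the two players be uniform on $S^-$ and on
$S^+$, respectively. Player $1$ gets $1/m$, and no strategy earns more against
$S^+$. Player $2$ gets $(m-1)/m$. Neither $g_i$ nor any occurrence in clause
$i$ has an arc to the member of $S$ in clause $i$. So no strategy earns more
for player $2$ either, and the profile is a decisive equilibrium.

Conversely, take a decisive equilibrium. Its supports lie on opposite sides of
the bipartite digraph $Q^\pm$. Exchanging the players if necessary, write them
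as $\Supp(\sigma_1)=S^-$ and $\Supp(\sigma_2)=T^+$. We have $\U_1>0$, and the
strategy $v^-$ earns $\sigma_2(v^+)$. Hence $S\subseteq T$. This has two
consequences.
\begin{itemize}
\item For distinct $u,v\in S$, the vertices $u^+$ and $v^-$ are adjacent, so
$(u,v)$ is an arc of $Q$. Thus any two members of $S$ form a 2-cycle.
\item No vertex $u$ of $Q$ has arcs to all of $S$. Otherwise $u^+$ would earn
$1$ for player $2$, whereas $\U_2=1-\U_1<1$.
\end{itemize}
If $S$ contained a guard $g_i$, the first statement would give $S=\{g_i\}$,
and $g_{i-1}$ would violate the second. So $S$ is a set of pairwise
non-complementary occurrences. It meets every clause $i$, since otherwise
$g_i$ would violate the second statement. Making its literals true satisfies
$\phi$.

Finally, $d\le N=8m$, which gives the bound under ETH.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

Figure~\ref{fig:summary} collects the results. For each of the fifteen
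decision problems, hardness begins exactly at sparsity $2$. For the two
existence problems about Pareto-Optimality, no constant sparsity gives
hardness unless $\PP=\NP$.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Problem & Known from~\cite{BM19} & This paper\\
\hline\hline
The catalog & $\NP$-complete, dense games & $\NP$-complete for $d=2$; in $\PP$ for $d=1$\\
Counting versions & $\#\PP$-hard, dense games & $\#\PP$-hard for $d=2$\\
Parity of \textsf{$\neg$UNIFORM} & conjectured hard & $\oplus\PP$-hard for $d=3$\\
Other non-trivial parities & $\oplus\PP$-hard, dense games & $\oplus\PP$-hard for $d=3$\\
(Strongly) Pareto-Optimal & conjectured hard & $\NP$-complete; time $2^{O(d)}N^{O(1)}$\\
\hline
\end{tabular}
\caption{Results for symmetric win-lose bimatrix games of sparsity $d$.}
\label{fig:summary}
\end{figure}

We have not shown that sparsity $3$ is optimal for parity. The junction
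reduces from the permanent, whose parity is easy to compute, and the ring has
vertices of out-degree $3$.

\begin{openproblem}
Determine the complexity of computing the parity of the number of Nash
equilibria of a 2-sparse symmetric win-lose game that has finitely many.
\end{openproblem}

Planar win-lose games are another class for which search is
polynomial~\cite{AOV07}. Our checkers and comb do not preserve planarity.

\begin{openproblem}
Determine whether uniqueness of the Nash equilibrium can be decided in
polynomial time for planar win-lose bimatrix games.
\end{openproblem}

\begin{thebibliography}{99}\small

\bibitem{AKV05} T.~Abbott, D.~Kane and P.~Valiant. On the complexity of
two-player win-lose games. \emph{FOCS}, 2005.

\bibitem{AOV07} L.~Addario-Berry, N.~Olver and A.~Vetta. A polynomial time
algorithm for finding Nash equilibria in planar win-lose games.
\emph{J. Graph Algorithms Appl.} 11, 2007.

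\bibitem{BFGS26} E.~Batziou, J.~Fearnley, A.~Ghosh and R.~Savani. The
complexity of sparse win-lose bimatrix games. arXiv:2602.18380, 2026.

\bibitem{BHM23} V.~Bil\`o, K.~A.~Hansen and M.~Mavronicolas. Computational
complexity of decision problems about Nash equilibria in win-lose multi-player
games. \emph{SAGT}, 2023.

\bibitem{BM19} V.~Bil\`o and M.~Mavronicolas. The complexity of computational
problems about Nash equilibria in symmetric win-lose games.
\emph{Algorithmica} 83, 2021. Numbering follows arXiv:1907.10468 (2019).

\bibitem{BDL08} V.~Bonifaci, U.~Di~Iorio and L.~Laura. The complexity of
uniform Nash equilibria and related regular subgraph problems.
\emph{Theoret. Comput. Sci.} 401, 2008.

\bibitem{CDT06} X.~Chen, X.~Deng and S.-H.~Teng. Sparse games are hard.
\emph{WINE}, 2006.

\bibitem{CDT09} X.~Chen, X.~Deng and S.-H.~Teng. Settling the complexity of
computing two-player Nash equilibria. \emph{J. ACM} 56, 2009.

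\bibitem{CLR06} B.~Codenotti, M.~Leoncini and G.~Resta. Efficient computation
of Nash equilibria for very sparse win-lose bimatrix games. \emph{ESA}, 2006.

\bibitem{CS05} B.~Codenotti and D.~\v{S}tefankovi\v{c}. On the computational
complexity of Nash equilibria for $(0,1)$ bimatrix games.
\emph{Inform. Process. Lett.} 94, 2005.

\bibitem{CS08} V.~Conitzer and T.~Sandholm. New complexity results about Nash
equilibria. \emph{Games Econom. Behav.} 63, 2008.

\bibitem{DL92} P.~Dagum and M.~Luby. Approximating the permanent of graphs
with large factors. \emph{Theoret. Comput. Sci.} 102, 1992.

\bibitem{DGP09} C.~Daskalakis, P.~W.~Goldberg and C.~H.~Papadimitriou. The
complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.} 39, 2009.

\bibitem{GMO76} H.~N.~Gabow, S.~N.~Maheshwari and L.~J.~Osterweil. On two
problems in the generation of program test paths.
\emph{IEEE Trans. Software Eng.} 2, 1976.

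\bibitem{GGH26} A.~Ghosh, P.~W.~Goldberg and A.~Hollender. The complexity of
computing a unique Nash equilibrium. arXiv:2612.13114, 2026.

\bibitem{GZ89} I.~Gilboa and E.~Zemel. Nash and correlated equilibria: some
complexity considerations. \emph{Games Econom. Behav.} 1, 1989.

\bibitem{GHR63} J.~H.~Griesmer, A.~J.~Hoffman and A.~Robinson. On symmetric
bimatrix games. IBM Research Paper RC-959, 1963.

\bibitem{HHKW13} D.~Hermelin, C.-C.~Huang, S.~Kratsch and M.~Wahlstr\"om.
Parameterized two-player Nash equilibrium. \emph{Algorithmica} 65, 2013.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have
strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.

\bibitem{JPT86} M.~J.~M.~Jansen, J.~A.~M.~Potters and S.~H.~Tijs.
Symmetrizations of two-person games. \emph{Methods Oper. Res.} 54, 1986.

\bibitem{MT10} A.~McLennan and R.~Tourky. Simple complexity from imitation
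games. \emph{Games Econom. Behav.} 68, 2010.

\bibitem{PZ83} C.~H.~Papadimitriou and S.~Zachos. Two remarks on the power of
counting. \emph{6th GI Conference on Theoretical Computer Science}, 1983.

\end{thebibliography}

\end{document}
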